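\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip\par}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{An elementary stability analysis of a two-state\\ quantum dissipative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability and instability theorems of Goudon and Rota Nodari for a two-state quantum system coupled to wave equations. In Bloch variables the energy is a sum of squares, which settles orbital stability. A single scalar function determines the unstable spectrum, and Plancherel's theorem turns any of its zeros into a nonlinear instability. Eigenvalue counts, spectral mapping theorems and semigroup bounds are not needed. The proof also shows that the instability of the antisymmetric state rests on a tacit assumption on the coupling. We replace it by a necessary and sufficient condition, and we construct an admissible coupling for which this state is stable.
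\end{abstract}

{\small
\noindent{\bf Keywords.} Open quantum systems. Orbital stability. Dispersion relation.

\noindent{\bf Math.~Subject Classification.} 35Q40, 35B35.}

\section{Introduction}

We consider two complex amplitudes $u=(u_0,u_1)$, each of which interacts with a real vibrational field $\psi_j(t,z)$, $z\in\R^n$, $n\geq3$. With $\langle f,g\rangle=\int_{\R^n}fg\ud z$, the equations are
\begin{equation}\label{SW}
\begin{aligned}
&i\dot u_j=u_j-u_{1-j}+V_ju_j,\qquad V_j=\langle\sigma,\psi_j\rangle,\\
&\Big(\frac1{c^2}\partial_t^2-\Delta\Big)\psi_j=-\sigma|u_j|^2,\qquad j\in\{0,1\}.
\end{aligned}
\end{equation}
The speed $c>0$ is arbitrary, and the form function $\sigma\neq0$ is real and belongs to $L^1\cap L^2(\R^n)$. This includes the smooth, non-negative, rapidly decaying functions of \cite{GRN}. We set
\[
\Gamma=(-\Delta)^{-1}\sigma,\qquad
\kappa=\langle\sigma,\Gamma\rangle=\|\nabla\Gamma\|_{L^2}^2
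=\int_{\R^n}\frac{|\widehat\sigma(\xi)|^2}{|\xi|^2}\frac{\ud\xi}{(2\pi)^n}\in(0,\infty).
\]
For $c=\infty$ the fields are $\psi_j=-|u_j|^2\Gamma$, and one obtains the asymptotic model
\begin{equation}\label{Ha}
i\dot u_j=u_j-u_{1-j}+V_ju_j,\qquad V_j=-\kappa|u_j|^2.
\end{equation}
Both systems conserve $|u|^2=|u_0|^2+|u_1|^2$.

Models of this type describe friction as a loss of energy to an environment, following Caldeira and Leggett \cite{CL} and Bruneau and De Bi\`evre \cite{BdB}; Schr\"odinger versions are studied in \cite{GV,GRN0}. Goudon and Rota Nodari \cite{GRN} proposed \eqref{SW} as a test case and classified its standing waves. They found that the ground states are stable and the other states are unstable, including one which is stable for \eqref{Ha}. Their proof, the only one we know of, computes the Morse index of the Hessian of the energy and evaluates the terms of the counting formula of Chugunova and Pelinovsky \cite{CP}, which rests on Pontryagin's invariant subspace theorem. Orbital stability comes from coercivity estimates. Orbital instability comes from resolvent estimates, the spectral mapping theorem \cite{Pr}, and the semigroup bounds and bootstrap of Shatah and Strauss \cite{ShSt}.

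We replace these steps by three observations:
\begin{itemize}
\item up to a function of $|u|$, the energy is a squared distance in the plane plus a squared norm of the fields;
\item the unstable eigenvalues are the zeros of one scalar function, and they can be found by the intermediate value theorem or by Brouwer's theorem in the plane;
\item the nonlinear solution is bounded, so that its Laplace transform can be evaluated at such a zero, and the resulting identity forces it to leave the standing wave.
\end{itemize}
One statement of \cite{GRN} needs a correction: for certain exceptional pairs $(\sigma,c)$ the antisymmetric state is not spectrally unstable, and it can even be orbitally stable. We prove that statement for exactly those pairs for which it is true, and all the other statements of \cite[Theorems~2.1--2.4]{GRN} without restriction.

Several ingredients have a history. Bloch variables are standard for two-level systems \cite{FVH}, and Kenkre and Campbell \cite{KC} integrated \eqref{Ha} by means of the density matrix. The stability proof is the Lagrange--Dirichlet argument, in the sequential form of \cite{CaLi}. The scalar eigenvalue equation already appears in \cite{GRN}, where its real roots are analyzed and its complex roots are computed numerically. Instability caused by radiation is studied in \cite{HBW}, and Hagstrom and Morrison \cite{HM} treat a linear oscillator of negative energy coupled to a bath by Nyquist's method. The alternative in Lemma~\ref{fix} is known in the theory of Nevanlinna functions with one negative square, see \cite{SWW}; we prove it by the approximate fixed points familiar from the Denjoy--Wolff theorem. Finally, Proposition~\ref{inst} is a Laplace transform version of the Lyapunov--Perron idea that a bounded solution cannot excite a growing mode. No result of these papers is used in the proofs.

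Section~\ref{s:Bloch} introduces the Bloch variables and states the results. The asymptotic model is treated in Section~\ref{s:Ha}, and the coupled system in Section~\ref{s:SW}. The counterexample, which plays no role in the proofs of the theorems, is given in Appendix~\ref{app}.

\section{Bloch formulation, extrema of the energy and standing waves}\label{s:Bloch}

The pairs $(\psi_j,\partial_t\psi_j)$ are taken in $\HH=\dot H^1(\R^n)\times L^2(\R^n)$, with
\[
\|(\psi,\varpi)\|_\HH^2=\|\nabla\psi\|_{L^2}^2+c^{-2}\|\varpi\|_{L^2}^2 .
\]
The free wave group is unitary on $\HH$, and $\langle\sigma,\psi\rangle=\int\nabla\Gamma\cdot\nabla\psi\ud z$. The coupling terms in \eqref{SW} are thus locally Lipschitz on $\C^2\times\HH^2$, and Duhamel's formula gives a unique continuous solution. It is global, because $|u|$ is constant and the sources of the wave equations remain bounded.

\subsection{The energy as a sum of squares}

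The Bloch vector $S=(X,Y,Z)\in\R^3$ of $u$ is defined by
\[
X+iY=2\overline{u_0}u_1,\qquad Z=|u_0|^2-|u_1|^2 .
\]
It satisfies $|S|=|u|^2$. Every unit vector of $\R^3$ is the Bloch vector of exactly one circle $\{e^{i\theta}u,\ \theta\in\R\}$. With $V=V_0-V_1$, both models give
\begin{equation}\label{Bloch}
\dot X=-VY,\qquad \dot Y=2Z+VX,\qquad \dot Z=-2Y .
\end{equation}

\begin{lemma}\label{energy}
Let
\[
G(u)=\kappa\Big[\Big(X-\frac2\kappa\Big)^2+Y^2\Big],\qquad
W=2\sum_{j=0}^1\big\|(\psi_j+|u_j|^2\Gamma,\partial_t\psi_j)\big\|_\HH^2 .
\]
Then \eqref{Ha} conserves $G$, and \eqref{SW} conserves $G+W$.
\end{lemma}

\begin{proof}
By \eqref{Bloch}, $\dot G=4Y(V+\kappa Z)$, which vanishes for \eqref{Ha}. For \eqref{SW}, put $N_j=|u_j|^2$, so that $\dot N_1=-\dot N_0=Y$. The pair $(\chi_j,\varpi_j)=(\psi_j+N_j\Gamma,\partial_t\psi_j)$ solves $\partial_t\chi_j=\varpi_j+\dot N_j\Gamma$, $\partial_t\varpi_j=c^2\Delta\chi_j$. Since the free group is unitary,
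\[
\dot W=4\sum_j\dot N_j\langle\sigma,\chi_j\rangle=4\sum_j\dot N_j(V_j+\kappa N_j)=-4Y(V+\kappa Z),
\]
which cancels $\dot G$.
\end{proof}

Up to a function of $|u|$, the quantity $G+W$ is eight times the energy used in \cite{GRN}.

\subsection{Standing waves}

The reference solutions of \cite{GRN} are $u=e^{i\omega t}U_*$, $\psi_j=-U_j^2\Gamma$, where $U_*=(U_0,U_1)$ and $\omega$ are given by
\begin{align}
&U_*=\frac1{\sqrt2}(1,\tau),\quad \tau=\pm1,&&\omega=\frac\kappa2+\tau-1,\label{sym}\\
\intertext{or, when $\kappa>2$, by}
&U_*=(\sin\alpha,\cos\alpha),\quad 0<\alpha<\frac\pi2,\quad \sin2\alpha=\frac2\kappa,&&\omega=\kappa-1.\label{extra}
\end{align}
They are solutions because
\begin{equation}\label{stat}
1+\omega-\kappa U_j^2=a_j,\qquad\text{where } a_j=U_{1-j}/U_j .
\end{equation}
The first Bloch coordinate $X_*=2U_0U_1$ equals $\tau$ for \eqref{sym} and $2/\kappa$ for \eqref{extra}. We write $\mathscr C=\{e^{i\theta}U_*,\ \theta\in\R\}$.

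When $|u|=1$, the point $(X,Y)$ ranges over the closed unit disc, and $G/\kappa$ is its squared distance to $(2/\kappa,0)$. Hence, up to a phase, $G$ is maximal only at \eqref{sym} with $\tau=-1$. It is minimal only at \eqref{sym} with $\tau=1$ if $\kappa\leq2$, and only at the two states \eqref{extra} if $\kappa>2$. We call these minimizers the \emph{ground states}.

\begin{lemma}\label{trap}
Let $U_*$ be a ground state. Let $u^k:[0,\infty)\to\C^2$ be continuous, with $|u^k|$ constant in time, $u^k(0)\to U_*$ and $\sup_tG(u^k(t))\leq G(U_*)+o(1)$. Then $\sup_t\operatorname{dist}(u^k(t),\mathscr C)\to0$. The same holds for \eqref{sym} with $\tau=-1$ if $G$ is replaced by $-G$.
\end{lemma}

\begin{proof}
Otherwise, for every small $\epsilon>0$, continuity provides a subsequence and times $t_k$ with $\operatorname{dist}(u^k(t_k),\mathscr C)=\epsilon$. A cluster point of $u^k(t_k)$ is a minimizer on the unit sphere, at distance $\epsilon$ from $\mathscr C$. This is impossible for small $\epsilon$, since the minimizers form one circle or two disjoint circles.
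\end{proof}

\subsection{Statement of the results}

We use the notions of stability of \cite{GRN}. A reference solution is \emph{spectrally stable} if the generator $\mathbb L$ of the equations linearized in the rotating frame has its spectrum in $i\R$. Its orbit is $\mathscr C$ for \eqref{Ha}, and $\mathscr C\times\{(-U_j^2\Gamma,0)_{j=0,1}\}\subset\C^2\times\HH^2$ for \eqref{SW}. It is \emph{orbitally stable} if the distance of a solution to this orbit tends to $0$, uniformly in $t\geq0$, as the initial data tend to those of the reference solution. The perturbed data need not satisfy $|u|=1$.

\begin{theo}[Asymptotic model]\label{thHa}
For \eqref{Ha}, the ground states and the state \eqref{sym} with $\tau=-1$ are spectrally and orbitally stable. If $\kappa>2$, the state \eqref{sym} with $\tau=1$ is spectrally and orbitally unstable.
\end{theo}

\begin{theo}[Stability for the coupled system]\label{thS}
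For \eqref{SW}, the ground states, namely \eqref{sym} with $\tau=1$ if $0<\kappa\leq2$ and \eqref{extra} if $\kappa>2$, are spectrally and orbitally stable.
\end{theo}

Let $\rho$ be the image of the measure $(2\pi)^{-n}c^2|\widehat\sigma(\xi)|^2\ud\xi$ under $\xi\mapsto s=c^2|\xi|^2$. It is a finite measure on $(0,\infty)$, without atoms, and $\int s^{-1}\ud\rho=\kappa$. We call $(\sigma,c)$ \emph{exceptional} if some $\mu>0$ satisfies
\begin{equation}\label{exc}
2\int\frac{\ud\rho(s)}{|s-\mu|^2}\leq1\qquad\text{and}\qquad \mu=4+2\int\frac{\ud\rho(s)}{s-\mu}.
\end{equation}

\begin{theo}[Instability for the coupled system]\label{thI}
Consider the solution \eqref{sym} of \eqref{SW}.
\begin{itemize}
\item[i)] If $\tau=1$ and $\kappa>2$, it is spectrally and orbitally unstable.
\item[ii)] If $\tau=-1$, it is spectrally and orbitally unstable, unless $(\sigma,c)$ is exceptional, in which case it is spectrally stable.
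\end{itemize}
\end{theo}

\begin{rmk}\rm
The exception is absent from \cite[Theorem~2.4]{GRN}. The proof given there takes for granted, in Section~4.2, that $\widehat\sigma/(|\xi|^2-\mu/c^2)\notin L^2$ for all $\mu>0$. Whenever this is so, the first condition in \eqref{exc} fails, and Theorem~\ref{thI} gives instability. By continuity of $\widehat\sigma$, it is so unless $\widehat\sigma$ vanishes on a whole sphere $|\xi|=R>0$. If $\sigma$ has compact support, analyticity leaves at most countably many such radii. Each of them is responsible for at most one exceptional speed, since the second condition in \eqref{exc} reads $c^2R^2=4+2(2\pi)^{-n}\int|\widehat\sigma|^2(|\xi|^2-R^2)^{-1}\ud\xi$.
\end{rmk}

The exception cannot be removed from either half of the conclusion, even under the hypotheses of \cite{GRN}.

\begin{proposition}\label{counter}
Let $n=3$ and $c=2$. There is a radial, non-negative $\sigma\in C_c^\infty(\R^3)$, $\sigma\neq0$, for which the solution \eqref{sym} of \eqref{SW} with $\tau=-1$ is spectrally and orbitally stable.
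\end{proposition}

We make no claim about orbital stability for other exceptional pairs.

\section{Stability analysis of the asymptotic model \eqref{Ha}}\label{s:Ha}

\subsection{Spectral stability}

In either model, write $u_j=e^{i\omega t}U_j(1+q_j+ip_j)$ and $V_j=-\kappa U_j^2+v_j$. By \eqref{stat}, the linearized equations for the amplitudes are
\begin{equation}\label{lin}
\dot q_j=a_j(p_j-p_{1-j}),\qquad \dot p_j=-a_j(q_j-q_{1-j})-v_j .
\end{equation}
For \eqref{Ha} they are closed by $v_j=-2\kappa U_j^2q_j$. With the coupled system in mind, we allow any complex number in place of $\kappa$ in this last relation.

\begin{lemma}\label{alg}
Let $\lambda,K\in\C$, $\lambda\neq0$. The system
\begin{equation}\label{eig}
\lambda q_j=a_j(p_j-p_{1-j}),\qquad \lambda p_j=-a_j(q_j-q_{1-j})+2KU_j^2q_j
\end{equation}
has a nonzero solution in $\C^4$ if and only if $\lambda^2+4X_*^{-2}-2X_*K=0$.
\end{lemma}

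\begin{proof}
Let $p=p_0-p_1$. The first equations give $\lambda q_0=a_0p$ and $\lambda q_1=-a_1p$, and the second ones then determine $p_0,p_1$ as multiples of $p$. These values satisfy $p_0-p_1=p$ exactly when
\[
\lambda^2p=-(a_0+a_1)^2p+2K(a_0U_0^2+a_1U_1^2)p .
\]
Now $a_0+a_1=2/X_*$ and $a_0U_0^2+a_1U_1^2=X_*$.
\end{proof}

Taking $K=\kappa$, we see that spectral instability for \eqref{Ha} amounts to $\kappa X_*^3>2$. Among the reference solutions, this holds only for \eqref{sym} with $\tau=1$ and $\kappa>2$.

\subsection{Orbital stability and instability}

Since $G$ is conserved, Lemma~\ref{trap} gives the orbital stability statements of Theorem~\ref{thHa}. If $\kappa>2$, let $\lambda=\sqrt{2\kappa-4}$. Then
\[
Z=\frac{2\lambda}{\kappa\cosh\lambda t},\qquad Y=-\frac12\dot Z,\qquad X=1-\frac\kappa4Z^2
\]
solves \eqref{Bloch} with $V=-\kappa Z$, because $\ddot Z=\lambda^2Z-\kappa^2Z^3/2$. This solution tends to $(1,0,0)$ as $t\to-\infty$. Its translates in time thus come from data arbitrarily close to $(1,1)/\sqrt2$, and they all reach $Z=2\lambda/\kappa$, whereas $Z=0$ on $\mathscr C$. Theorem~\ref{thHa} is proved.

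\section{Stability analysis for the coupled system \eqref{SW}}\label{s:SW}

\subsection{Linearized equations}

With $\psi_j=-U_j^2\Gamma+\phi_j$, the linearized system consists of \eqref{lin} and
\[
v_j=\langle\sigma,\phi_j\rangle,\qquad \Big(\frac1{c^2}\partial_t^2-\Delta\Big)\phi_j=-2U_j^2q_j\sigma .
\]
Its generator $\mathbb L$ acts in the complexification of $\R^4\times\HH^2$. On $\C\setminus i\R$ we define the even holomorphic functions
\[
K(\lambda)=\Big\langle\sigma,\Big(\frac{\lambda^2}{c^2}-\Delta\Big)^{-1}\sigma\Big\rangle=\int\frac{\ud\rho(s)}{s+\lambda^2},
\qquad D(\lambda)=\lambda^2+\frac4{X_*^2}-2X_*K(\lambda).
\]

\begin{lemma}\label{disp}
A number $\lambda\notin i\R$ belongs to the spectrum of $\mathbb L$ if and only if $D(\lambda)=0$, and it is then an eigenvalue.
\end{lemma}

\begin{proof}
The operator $\mathbb L$ is a bounded finite rank perturbation of a skew-adjoint operator, namely the free wave generator extended by $0$ on $\C^4$. By the Fredholm alternative, its spectrum off $i\R$ consists of eigenvalues. The field components of the eigenvalue equation are uniquely solved by $(\phi_j,\lambda\phi_j)$, with $\phi_j=-2U_j^2q_j(\lambda^2/c^2-\Delta)^{-1}\sigma\in H^2$. The remaining equations are \eqref{eig} with $K=K(\lambda)$.
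\end{proof}

\subsection{Spectral stability}

Suppose first that $X_*>0$. Since
\[
\im D(\lambda)=\im(\lambda^2)\Big(1+2X_*\int\frac{\ud\rho(s)}{|s+\lambda^2|^2}\Big),
\]
the zeros of $D$ are real. On $(0,\infty)$, $D$ increases strictly from $4X_*^{-2}-2\kappa X_*$ to $+\infty$. So there is a zero if and only if $\kappa X_*^3>2$, that is, $\tau=1$ and $\kappa>2$. This proves the spectral statements of Theorems~\ref{thS} and~\ref{thI}-i).

There remains $X_*=\tau=-1$. The variable $\mu=-\lambda^2$ ranges over $\C\setminus[0,\infty)$, and
\[
D(\lambda)=F(\mu)-\mu,\qquad F(\mu)=4+2\int\frac{\ud\rho(s)}{s-\mu}.
\]
The spectral statements of Theorem~\ref{thI}-ii) are therefore contained in the next lemma.

\begin{lemma}\label{fix}
$F$ has a fixed point in $\C\setminus[0,\infty)$ if and only if $(\sigma,c)$ is not exceptional.
\end{lemma}

\begin{proof}
Let $e_\mu(s)=(s-\mu)^{-1}$, and let $\|\cdot\|$ be the norm of $L^2(\rho)$. For non-real $\mu$ we have
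\begin{equation}\label{imF}
\im F(\mu)=2\|e_\mu\|^2\im\mu .
\end{equation}
There is no fixed point in $(-\infty,0]$, where $F\geq4$.

For $\eta>0$, the function $F+i\eta$ maps the half-plane $\{\im\mu\geq\eta\}$ continuously into a bounded part of itself. By Brouwer's theorem it has a fixed point $\mu_\eta$, and \eqref{imF} gives $2\|e_{\mu_\eta}\|^2<1$. Since $1\in L^2(\rho)$, the numbers $\mu_\eta=F(\mu_\eta)+i\eta$ stay bounded as $\eta\to0$, and a subsequence converges to some $\mu$. The functions $e_{\mu_\eta}$ are bounded in $L^2(\rho)$ and converge $\rho$-almost everywhere to $e_\mu$, so they converge weakly. Consequently $\mu$ satisfies \eqref{exc}. If $(\sigma,c)$ is not exceptional, $\mu$ cannot be positive, and it is a non-real fixed point.

Conversely, suppose that $\mu>0$ satisfies \eqref{exc} and that $\nu$ is a non-real fixed point. Then $2\|e_\nu\|^2=1$ by \eqref{imF}, and $F(\mu)-F(\nu)=\mu-\nu$ gives $2\int e_\mu e_\nu\ud\rho=1$. As $e_\mu$ is real, $2\|e_\mu-e_\nu\|^2\leq1+1-2=0$, which is absurd.
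\end{proof}

\subsection{Orbital stability}

Take solutions whose initial data converge to those of a ground state. Then $W^k(0)\to0$, and Lemma~\ref{energy} gives
\[
G(u^k(t))+W^k(t)=G(U_*)+o(1)
\]
uniformly in $t\geq0$. Since $W^k\geq0$, Lemma~\ref{trap} shows that $u^k(t)$ approaches $\mathscr C$ uniformly. Thus $G(u^k)\to G(U_*)$ and $|u^k_j|^2\to U_j^2$ uniformly. It follows that $W^k\to0$, and hence $(\psi^k_j,\partial_t\psi^k_j)\to(-U_j^2\Gamma,0)$ in $\HH$, uniformly as well. Theorem~\ref{thS} is proved.

\subsection{Instability}

For the states \eqref{sym}, the functions $Y,Z$ vanish on $\mathscr C$ and are Lipschitz on the unit sphere. The following proposition therefore completes the proof of Theorem~\ref{thI}, in both cases at once. It also shows that the instability is visible on the amplitudes alone.

\begin{proposition}\label{inst}
Let $U_*$ be given by \eqref{sym}, and suppose that $D(\lambda_*)=0$ with $\re\lambda_*>0$. There are $\epsilon,C>0$ such that, for all small $\delta>0$, the solution with data
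\[
u(0)=\frac1{\sqrt2}(1,\tau e^{i\delta}),\qquad (\psi_j,\partial_t\psi_j)(0)=\Big(-\frac\Gamma2,0\Big)
\]
satisfies $Y^2+Z^2=\epsilon^2$ at some time $T\leq C\ln(1/\delta)$.
\end{proposition}

\begin{proof}
We have $|S|=1$, $S(0)=(\tau\cos\delta,\tau\sin\delta,0)$ and $W(0)=0$. By the Cauchy--Schwarz inequality and Lemma~\ref{energy},
\[
|V+\kappa Z|^2\leq\kappa W\leq\kappa G(u(0))\leq(\kappa+2)^2,
\]
so that $|V|\leq M=2\kappa+2$ for all times. Let $r=\sqrt{Y^2+Z^2}\leq1$. Given $\epsilon\in(0,1)$, to be fixed below, and $\delta<\epsilon$, let $T\in(0,\infty]$ be the first time at which $r=\epsilon$. Before $T$ we have $X=\tau\sqrt{1-r^2}$. Hence \eqref{Bloch} gives
\begin{equation}\label{f}
\dot Z=-2Y,\qquad \dot Y=2Z+\tau V+f,\qquad |f|\leq Mr^2\,\mathbf 1_{t<T}+2M\,\mathbf 1_{t\geq T},
\end{equation}
where $f=(X-\tau)V$.

All these functions are bounded, so their Laplace transforms $\widetilde h(\lambda)=\int_0^\infty e^{-\lambda t}h(t)\ud t$ exist on the whole half-plane $\re\lambda>0$. The field $\psi_0-\psi_1$ solves the wave equation with zero data and source $-\sigma Z$, whence $\widetilde V=-K\widetilde Z$. Transforming \eqref{f}, we obtain
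\begin{equation}\label{lap}
D\widetilde Z=-2(\tau\sin\delta+\widetilde f\,),\qquad D\widetilde Y=\lambda(\tau\sin\delta+\widetilde f\,),\qquad \re\lambda>0 .
\end{equation}
We use this identity first on a vertical line, and then at $\lambda_*$.

The zeros of $D$ are countable, so we can fix $b\in(0,\frac12\re\lambda_*)$ such that none lies on the line $\re\lambda=b$. On this line $K$ is bounded, because $|s+\lambda^2|=|\lambda+i\sqrt s|\,|\lambda-i\sqrt s|\geq b^2$. Hence $1/D$ and $\lambda/D$ are bounded and square integrable there. Write $\|h\|_b=\|e^{-bt}h\|_{L^2(0,\infty)}$. Plancherel's theorem and \eqref{f} yield
\[
\|r\|_b\leq C_0(\delta+\|f\|_b)\leq C_0\delta+C_0M\epsilon\|r\|_b+Ce^{-bT},
\]
with constants independent of $\delta$ and $\epsilon$. We fix $\epsilon$ so that $C_0M\epsilon\leq\frac12$. Since $\|r\|_b$ is finite, we get $\|r\|_b\leq C(\delta+e^{-bT})$.

At $\lambda=\lambda_*$, the left-hand sides of \eqref{lap} vanish. Therefore
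\[
\sin\delta=|\widetilde f(\lambda_*)|\leq\int_0^\infty e^{-2bt}|f|\ud t\leq M\|r\|_b^2+Ce^{-2bT}\leq C(\delta^2+e^{-2bT}).
\]
For small $\delta$ this forces $e^{-2bT}\geq\delta/(2C)$, which is the claim.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{counter}}\label{app}

\paragraph{The form function.}
We first construct radial functions $\sigma,g\in C_c^\infty(\R^3)$, with $\sigma\geq0$, $\sigma\neq0$, such that
\begin{equation}\label{g}
(-\Delta-1)g=\sigma,\qquad\langle\sigma,g\rangle=0 .
\end{equation}
Take $\beta\in C_c^\infty(0,\pi)$, non-negative and nonzero, and set
\[
h(r)=\beta(r)+\beta(2\pi-r),\quad E(r,s)=\sin(\min(r,s))\cos(\max(r,s)),\quad \gamma(r)=\int_0^\infty E(r,s)h(s)\ud s .
\]
Then $-\gamma''-\gamma=h$. Moreover $\gamma$ is a multiple of $\sin r$ near $0$, and it vanishes for $r\geq2\pi$ because $\int h(s)\sin s\ud s=0$. Hence $\sigma(z)=h(|z|)/|z|$ and $g(z)=\gamma(|z|)/|z|$ belong to $C_c^\infty(\R^3)$ and satisfy the first equation in \eqref{g}. For $r,s\in(0,\pi)$ one has
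\[
E(2\pi-r,s)+E(r,2\pi-s)+E(2\pi-r,2\pi-s)=E(r,s),
\]
and thus
\[
\langle\sigma,g\rangle=4\pi\int h\gamma\ud r=8\pi\iint E(r,s)\beta(r)\beta(s)\ud r\ud s .
\]
This is positive if $\beta$ is supported in $(0,\pi/2)$, and negative if it is supported in $(\pi/2,\pi)$. A suitable translate of a narrow bump therefore gives \eqref{g}.

Let $k(t)=\langle\sigma,w_g(t)\rangle$, where $w_g$ is the free wave of speed $2$ with data $(0,g)$. By Huygens' principle, $k$ has compact support. Multiplying $\sigma$ and $g$ by the same small positive constant, we arrange that
\[
m:=\|g\|_{L^2}^2\leq1,\qquad\|k\|_{L^1(0,\infty)}\leq1/8 .
\]

\paragraph{Spectral stability.}
With $c=2$, \eqref{g} gives $\int(s-4)^{-2}\ud\rho=m/4$ and $\int(s-4)^{-1}\ud\rho=\langle\sigma,g\rangle=0$. So $\mu=4$ satisfies \eqref{exc}, and Theorem~\ref{thI}-ii) applies.

\paragraph{Orbital stability.}
Every free wave $w$ of finite energy satisfies the following estimate, of Kato smoothing type:
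\begin{equation}\label{kato}
\|\langle\sigma,w\rangle\|_{L^2(\R)}+\|\langle g,\partial_tw\rangle\|_{L^2(\R)}\leq C\|(w,\partial_tw)(0)\|_\HH .
\end{equation}
Indeed, $\widehat w=|\xi|^{-1}\sum_\pm e^{\pm2it|\xi|}A_\pm(\xi)$, with $\|A_\pm\|_{L^2}$ controlled by the right-hand side. In polar coordinates, \eqref{kato} follows from Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on the unit sphere, since $\widehat\sigma$ and $|\xi|\widehat g$ are bounded.

Consider data at a small distance $\delta$ from those of the reference solution. All bounds below are uniform in $t\geq0$. We have $|X|\leq|S|=1+O(\delta)\leq2$, and $\psi_0+\psi_1+|u|^2\Gamma$ is a free wave of size $O(\delta)$ in $\HH$. Let $\zeta=\psi_0-\psi_1+Zg$, whose initial data are $O(\delta)$. Since $\ddot Z+4Z=-2XV$, \eqref{g} gives
\[
(\partial_t^2-4\Delta)\zeta=-2XVg,\qquad V=\langle\sigma,\zeta\rangle .
\]
By Duhamel's formula, $V=\langle\sigma,w\rangle-2k*(XV)$, where $w$ is the free wave with the data of $\zeta$. Young's inequality and \eqref{kato} give $\|V\|_{L^2(0,t)}\leq C\delta+\frac12\|V\|_{L^2(0,t)}$, so that $\|V\|_{L^2(0,\infty)}=O(\delta)$. Next, for any free wave $w$ of unit norm, the scalar product of $(\zeta,\partial_t\zeta)$ and $(w,\partial_tw)$ in $\HH$ has derivative $-\frac12XV\langle g,\partial_tw\rangle$, whose integral in time is $O(\delta)$ by \eqref{kato}. Hence $\|(\zeta,\partial_t\zeta)\|_\HH=O(\delta)$, that is,
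\begin{equation}\label{slave}
\big(\psi_0-\psi_1,\partial_t(\psi_0-\psi_1)\big)=(-Zg,2Yg)+O(\delta)\quad\text{in }\HH .
\end{equation}
From \eqref{g} we get $\|\nabla(\Gamma-g)\|_{L^2}^2=\kappa+m$. The parallelogram law then gives $W=(\kappa+m)Z^2+mY^2+O(\delta)$, and so
\[
G+W=\kappa+\frac4\kappa-4X+m(1-X^2)+O(\delta).
\]
This quantity is conserved and $X(0)=-1+O(\delta)$. Therefore
\[
(1+X)\big(4-m(1-X)\big)=O(\delta).
\]
The second factor is at least $1$. We conclude that $X=-1+O(\delta)$ and $Y^2+Z^2=O(\delta)$. Thus $u$ stays close to $\mathscr C$. By \eqref{slave} and the bound on $\psi_0+\psi_1+|u|^2\Gamma$, each pair $(\psi_j,\partial_t\psi_j)$ stays within $O(\sqrt\delta)$ of $(-\Gamma/2,0)$.\hfill$\blacksquare$

\end{document}
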